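\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Minimal volume product of convex bodies invariant under the rotations of a finite reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal volume product of convex bodies invariant under the rotation subgroup of any non-abelian essential finite reflection group, or under a direct product of such rotation groups. The minimum is attained by a product of regular polytopes and Gosset polytopes. For irreducible groups of rank at least three we find all minimizers. In the abelian case, where the rotations are the even sign changes, we prove the sharp bound $4^n/n!$ for all large $n$, and the same bound up to a factor $1-1/n$ for every $n$.
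\end{abstract}

\section{Introduction and main results}

Let $\K^n$ be the space of \emph{convex bodies} in $\R^n$, that is, compact convex sets with interior points. When the origin $o$ is interior to $K$, the \emph{polar body} is $K^\circ:=\{y;\ x\cdot y\le 1 \text{ for all } x\in K\}$. Writing $|\cdot|$ for volume, the \emph{volume product} of $K$ is
\[
\mathcal P(K):=\min_{z\in\operatorname{int}K}|K|\,|(K-z)^\circ|.
\]
For a finite group $G\subset O(n)$, let $\K^n(G)$ be the set of $G$-invariant convex bodies. If $G$ fixes no nonzero vector, then $\mathcal P(K)=|K|\,|K^\circ|$ on $\K^n(G)$.

\begin{problem}[Iriyeh--Shibata \cite{IS2}]
Find the minimum and the minimizers of $\mathcal P$ on $\K^n(G)$.
\end{problem}

The groups $\{\pm\mathrm{Id}\}$ and $\{\mathrm{Id}\}$ give Mahler's two conjectures, with the values $4^n/n!$ and $(n+1)^{n+1}/(n!)^2$. They were proved for $n=3$ in \cite{IS1} and \cite{CLXX}, and proofs for all $n$ are given in the recent preprints \cite{OA1,OA2}. This settles the Problem when $G$ preserves a simplex, or when $G$ contains $-\mathrm{Id}$ and preserves a Hanner polytope.

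For other groups less is known. Saint-Raymond \cite{SR} treated the group of all sign changes (see also Meyer \cite{Me}). Barthe and Fradelizi \cite{BF} found the minimum for direct products of symmetry groups of regular polytopes. These are the essential reflection groups with no factor of type $D_n$, $E_6$, $E_7$ or $E_8$. In \cite{IS3}, Iriyeh and Shibata showed that the rotation groups of the cube and of the simplex already give the same minima as the full symmetry groups (see also the comment on regular polytopes in \cite[Section 1.1]{IS2}). The planar case is contained in \cite{BMMR}, and many subgroups of $O(3)$ are treated in \cite{IS2,IS4}.

We extend the theorems of \cite{BF} and \cite{IS3} to all types. Let $W\subset O(n)$ be a finite reflection group which is \emph{essential}, i.e., fixes only $o$, and put $W^+:=W\cap SO(n)$. If $W$ is irreducible, its Coxeter diagram is a path or a tree with three arms. Call a node \emph{extremal} if it is an end of the path, or the end of a longest arm. We set
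\[
P_W:=\conv(W\omega),
\]
where $\omega$ is the fundamental weight of an extremal node. This is a regular polytope if the diagram is a path, a cross-polytope for $D_n$, and Gosset's polytope $2_{21}$, $3_{21}$, $4_{21}$ for $E_6$, $E_7$, $E_8$. For reducible $W$, let $P_W$ be the Cartesian product of the polytopes of the irreducible factors.

\begin{theorem}\label{thm:1}
Let $W_\beta\subset O(n_\beta)$, $1\le\beta\le r$, be non-abelian essential finite reflection groups, not necessarily irreducible. Put $n=n_1+\dots+n_r$, $W=W_1\times\dots\times W_r$ and $G=W_1^+\times\dots\times W_r^+$. Then every $K\in\K^n(G)$ satisfies
\[
|K|\,|K^\circ|\ge |P_W|\,|P_W^\circ|.
\]
\end{theorem}

The bound is sharp, because $P_W\in\K^n(G)$.

\begin{theorem}\label{thm:2}
Let $r=1$ and let $W$ be irreducible of rank $n\ge3$. Equality holds in Theorem \ref{thm:1} if and only if $K$ or $K^\circ$ is a dilate of $\conv(W\omega)$, where $\omega$ is the fundamental weight of an extremal node.
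\end{theorem}

The only abelian essential reflection group is that of type $A_1^n$. Its rotation subgroup is the group $\Gamma_n$ of diagonal matrices in $SO(n)$.

\begin{theorem}\label{thm:3}
Let $n\ge3$. Every $K\in\K^n(\Gamma_n)$ satisfies
\[
|K|\,|K^\circ|\ge\Bigl(1-\frac1n\Bigr)\frac{4^n}{n!}.
\]
Moreover, there is an absolute constant $n_0$ such that $|K|\,|K^\circ|\ge 4^n/n!$ whenever $n\ge n_0$.
\end{theorem}

\begin{remark}
(i) The two main theorems of \cite{IS3} are the cases $W=B_n$ and $W=A_n$ of Theorem \ref{thm:1}, with $r=1$. For $W=B_2\times A_1^{n-2}$ we get the bound $4^n/n!$ from a subgroup of the rotation group of the cube of order $2^n$, in place of $2^{n-1}n!$. Theorem \ref{thm:3} lowers the order to $2^{n-1}$ for large $n$. When $n$ is odd these bodies need not be centrally symmetric, so \cite{OA1} does not apply.

(ii) For $E_6$, $E_7$, $E_8$ the minima are
\[
729/80,\qquad 4352/525,\qquad 57/7.
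\]
All three exceed $8$, while Mahler's inequalities give about $1.59$, $3.25$ and $1.63$. To our knowledge these minima are new even for the full groups $W$, as is the value $4^n/n!$ for $D_n$ with $n\ge5$ odd.

(iii) For $n=3$ the first bound of Theorem \ref{thm:3} is attained by the tetrahedron, and is due to \cite{IS4}. For even $n$ the second bound follows from \cite{OA1}. Hence the minimum on $\K^n(W^+)$ is now known for every essential $W$, except for $A_1^n$ with $n$ odd and $5\le n<n_0$. We do not settle these finitely many cases, and the $n_0$ given by our proof is large. Nor do we classify the minimizers for reducible $W$.
\end{remark}

Our proofs do not use \cite{OA1,OA2}. We start from Meyer's induction over coordinate faces \cite{Me}, its version for cones \cite{BF}, and the signed volume estimate of \cite{IS1,IS3} (see also \cite{FHMRZ}). Section 2 sets up this estimate on all faces of a Weyl chamber and supplements it with bilinear inequalities for a branched diagram. Sections 3, 4 and 5 contain the proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}, in this order.

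\section{Preliminaries}

\subsection{Notations}

We write $\mu_L$ for the gauge and $h_L=\mu_{L^\circ}$ for the support function of a convex body $L$. Let $\check\K^n$ be the class of bodies for which $\mu_L^2/2$ is smooth with positive definite Hessian away from $o$. By Schneider's approximation \cite{Sc2}, the $G$-invariant members of $\check\K^n$ are dense in $\K^n(G)$ when $G$ fixes only $o$. For $L\in\check\K^n$ the map $\Lambda_L:=\nabla(\mu_L^2/2)$ is a homeomorphism of $\R^n$, and a diffeomorphism away from $o$. It satisfies
\[
h_L(\Lambda_Lx)=\mu_L(x),\qquad \nabla h_L(\Lambda_Lx)=x/\mu_L(x),\qquad \Lambda_{gL}=g\Lambda_Lg^{-1}\quad(g\in O(n)).
\]

Let $W$ and $G$ be as in Theorem \ref{thm:1}. In Sections 2.1 and 2.2 we also allow abelian $W_\beta$ of rank at least two. Let $S$ be the set of nodes of the diagram of $W$, with simple reflections $s_i$ and fundamental weights $\omega_i$, normalized to be unit vectors. The set $S_\beta$ of nodes of $W_\beta$ is called a \emph{block}. For $J\subset S$ put
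\[
W(J):=\langle s_j;\ j\in J\rangle,\quad H_J:=\operatorname{span}\{\omega_j;\ j\in J\},\quad C_J:=\pos\{\omega_j;\ j\in J\},
\]
and $C:=C_S$. Let $\pi_J$ be the orthogonal projection onto $H_J$. We abbreviate $J\cup\{i\}$ and $J\setminus\{i\}$ to $J+i$ and $J-i$.

We use the following standard facts (see \cite[Chapters 1, 2]{Hu}). The fixed space of $W(S\setminus J)$ is $H_J$, so $\pi_J$ is the mean of the elements of that group. For $x,y\in C$ and $w\in W$ one has $x\cdot wy\le x\cdot y$. Moreover,
\begin{equation}\label{eq:proj}
\pi_JC=C_J,\qquad x\cdot y\ge\pi_Jx\cdot\pi_Jy\quad(x,y\in C).
\end{equation}
The vectors $\omega_j-\pi_{\{i\}}\omega_j$, $j\ne i$, are fundamental weights of $W(S-i)$. Therefore
\begin{equation}\label{eq:markov}
\omega_j\cdot\omega_k\ge(\omega_j\cdot\omega_i)(\omega_i\cdot\omega_k),
\end{equation}
with strict inequality exactly when $j$ and $k$ lie in the same connected component of $S-i$.

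A vector fixed by $s_is_j$, $i\ne j$, is fixed by $s_i$ and $s_j$. So if $I\subset S_\beta$ has at least two elements, then $\pi_{S\setminus I}$ is also the mean of the elements of $W(I)^+\subset G$. Hence
\begin{equation}\label{eq:contr}
\mu_L(\pi_{S\setminus I}x)\le\mu_L(x)\qquad(L\in\K^n(G),\ I\subset S_\beta,\ \#I\ge2).
\end{equation}

\subsection{The signed volume estimate on a chamber}

On $H_J$ we use the measure $\prod dx_j$, where $x=\sum_{j\in J}x_j\omega_j$. For $L\in\check\K^n$ we regard $L_J:=L\cap H_J$ as a body in $H_J$, so that $\Lambda_{L_J}=\pi_J\Lambda_L|_{H_J}$. With $C_J^L:=\Lambda_{L_J}(C_J)$, define
\begin{align*}
V_J(L)&:=\int_{C_J}e^{-\mu_{L_J}}, & \va_J(L)&:=\int_{C_J}e^{-\mu_{L_J}}\nabla\mu_{L_J},\\
V_J^\circ(L)&:=\int_{C_J^L}e^{-h_{L_J}}, & \vb_J(L)&:=\int_{C_J^L}e^{-h_{L_J}}\nabla h_{L_J},
\end{align*}
and $V_\emptyset(L)=V_\emptyset^\circ(L)=1$. The gradients take values in the polar of $L_J$ and in $L\cap C_J$, respectively. Thus
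\begin{equation}\label{eq:test}
\va_J(L)\cdot x\le V_J(L)\mu_L(x)\quad(x\in H_J),\qquad \vb_J(L)\in V_J^\circ(L)\,(L\cap C_J).
\end{equation}

Now fix a $G$-invariant $K\in\check\K^n$. Since $G$ is normal in $W$, every $wK$ is $G$-invariant. We denote by $V_J$, $V_J^\circ$, $\va_J$, $\vb_J$ the means of the above quantities over $L=wK$, $w\in W$, and put
\[
F_J:=V_JV_J^\circ .
\]
The chambers tile $\R^n$, and so do their images under $\Lambda_K$. With $\Delta:=|\det(\omega_i)_{i\in S}|$ this gives
\begin{equation}\label{eq:top}
V_S=\frac{n!\,|K|}{\Delta\,\#W},\qquad V_S^\circ=\frac{n!\,|K^\circ|}{\Delta\,\#W}.
\end{equation}
For $j\in J$, let $\nu_j\in H_J$ be defined by $\nu_j\cdot\omega_i=\delta_{ij}$ for $i\in J$.

\begin{lemma}\label{lem:flux}
For $i\in J$ we have $\va_J\cdot\omega_i=V_{J-i}$ and $\vb_J\cdot\omega_i=V^\circ_{J-i}$.
\end{lemma}

\begin{proof}
Integration in $x_i$ gives $\va_J(L)\cdot\omega_i=V_{J-i}(L)$ for every $L$.

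The boundary of $C_J^L$ consists of the hypersurfaces $\Lambda_{L_J}(C_{J-j})$, $j\in J$. The $j$-th one is a graph over $C^L_{J-j}$. Above the point $z=\Lambda_{L_{J-j}}(x)$, its height in the coordinate $\nu_j\cdot y$ is $\tau_j(z):=\nu_j\cdot\Lambda_L(x)$, and the value of $h_{L_J}$ there is $\mu_L(x)=h_{L_{J-j}}(z)$. The region $C_J^L$ lies above this graph, because the derivative of $\Lambda_{L_J}$ is positive definite. By the divergence theorem,
\[
\vb_J(L)\cdot\omega_i=\sum_{j\in J}\int_{C^L_{J-j}}(\delta_{ij}-\omega_i\cdot\nabla\tau_j)\,e^{-h_{L_{J-j}}}.
\]
In the $j$-th term, replace $L$ by $gL$ with $g\in W(S\setminus(J-j))$. This leaves $L_{J-j}$ unchanged and turns $\tau_j(z)$ into $\nu_j\cdot g\Lambda_L(x)$. The mean of the latter over $g$ is $\nu_j\cdot\pi_{J-j}\Lambda_L(x)=0$. So the terms containing $\nabla\tau_j$ vanish in the mean over $W$.
\end{proof}

\begin{proposition}\label{prop:sve}
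\begin{enumerate}[\upshape (i)]
\item If $T\subset J$ and $T$ contains no block, then $F_J\ge\pi_T\va_J\cdot\pi_T\vb_J$.
\item We have $\vb_J\in C_J$. If $S_\beta\not\subset J$, then $\pi_{J\cap S_\beta}\va_J\in C_{J\cap S_\beta}$. If $J$ contains no block, then $C_J^L=C_J$ for all $L=wK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $k_\beta\in S_\beta\setminus T$, taking $k_\beta\notin J$ whenever $S_\beta\not\subset J$. Let $U$ be the group generated by the commuting reflections $s_{k_\beta}$, and put $J':=J\setminus\{k_1,\dots,k_r\}$. Then $U$ preserves $H_J$, its mean on $H_J$ is $\pi_{J'}$, and it is a set of representatives for $W/G$. Fix $L=wK$. Our means may be computed over the bodies $gL$, $g\in U$.

Let $i\in J\cap S_\beta$. The reflections $s_{k_\beta}$ and $s_i$ have the same effect on $G$-invariant bodies, and $s_i$ fixes $H_{J-i}$ pointwise. Hence $\va_J(gL)\cdot\omega_i=V_{J-i}(gL)$ does not depend on the $\beta$-th factor of $g$. Computing block by block and using \eqref{eq:test}, we get for $x\in H_J$
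\[
\va_J\cdot\pi_{J'}x=\frac1{\#U}\sum_{g\in U}\va_J(gL)\cdot gx\le\frac1{\#U}\sum_{g\in U}V_J(gL)\,\mu_{gL}(gx)=V_J\,\mu_L(x).
\]
Let $x'\in H_J$ be obtained from $x$ by applying the projections in \eqref{eq:contr} with $I=S_\beta\setminus T$, for all $\beta$ such that this set has at least two elements. Then $\pi_{J'}x'=\pi_Tx$ and $\mu_L(x')\le\mu_L(x)$. Therefore $\va_J\cdot\pi_Tx\le V_J\,\mu_L(x)$. Take $x=\vb_J(L)$, use \eqref{eq:test}, and average over $L$.

(ii) The first assertion follows from \eqref{eq:test}. Let $S_\beta\not\subset J$ and $j\in J\cap S_\beta$, and apply \eqref{eq:contr} with $I=S_\beta\setminus(J-j)$. On every line in $H_J$ parallel to $\nu_j$, the strictly convex function $\mu_L^2$ is then minimal at the point of $H_{J-j}$. So $\nu_j\cdot\Lambda_{L_J}(x)$ has the same sign as $\nu_j\cdot x$. This gives the other two assertions.
\end{proof}

\subsection{Bilinear estimates for a connected diagram}

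Assume now that all $W_\beta$ are non-abelian. Let $\Sigma$ be a connected component of $S$. Fix a node $0\in\Sigma$, namely the branch node if there is one. For $J\subset S$ and $I=J\cap\Sigma$, define
\[
Q_J^\Sigma:=\begin{cases}\pi_I\va_J\cdot\pi_I\vb_J&\text{if } I\ne\Sigma,\\ F_{J-0}&\text{if } I=\Sigma.\end{cases}
\]
In the first case both vectors lie in $C_I$, by Proposition \ref{prop:sve} (ii). In the second case $Q_J^\Sigma=\pi_{\{0\}}\va_J\cdot\pi_{\{0\}}\vb_J$, by Lemma \ref{lem:flux}.

Let $T$ be obtained from $J$ by replacing every component $\Sigma\subset J$ with its node $0$. Each block has a component with at least two nodes, so $T$ contains no block. Different components span orthogonal subspaces, so Proposition \ref{prop:sve} (i) yields
\begin{equation}\label{eq:sum}
F_J\ge\sum_\Sigma Q_J^\Sigma .
\end{equation}

Let $\lambda=\sum\lambda(I)[I]$ be a formal non-negative combination of $k$-element subsets of $\Sigma$. Its \emph{mass} is $\sum\lambda(I)$. If $\lambda'$ is such a combination of $(k-1)$-element subsets, we write $\lambda\to\lambda'$ when
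\[
\sum_I\lambda(I)\,Q^\Sigma_{R\cup I}\ge\sum_I\lambda'(I)\,F_{R\cup I}\qquad\text{for all }R\subset S\setminus\Sigma .
\]
These relations can be added and multiplied by positive numbers. By \eqref{eq:proj} and Lemma \ref{lem:flux},
\begin{equation}\label{eq:drop}
[I]\to[I-i]\qquad(i\in I,\text{ with } i=0\text{ if }I=\Sigma).
\end{equation}

This will suffice for a path. If $\Sigma$ is branched, put for $i,j\ne0$
\[
c_i:=\omega_i\cdot\omega_0,\qquad m_i:=\frac1{1-c_i^2}>1,\qquad \sigma_{ij}:=m_i+m_j-1.
\]
By \eqref{eq:markov}, $\omega_i\cdot\omega_j=c_ic_j$ when $i$ and $j$ lie on different arms.

\begin{lemma}\label{lem:key}
Let $i,j,k$ lie on three different arms, and let $I\subset\Sigma\setminus\{0,i,j,k\}$. Put $M:=m_i+m_j+m_k$ and
\[
\Theta_I(i,j,k):=\sigma_{ij}[I+i+j]+\sigma_{ik}[I+i+k]+\sigma_{jk}[I+j+k].
\]
Then
\begin{align}
\sigma_{ij}[I+i+j+k]&\to\frac{m_k}{M-1}\Theta_I(i,j,k)\notag\\
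&\qquad+(m_j-m_k)[I+i+k]+(m_i-m_k)[I+j+k],\label{eq:star}\\
\Theta_I(i,j,k)&\to(M-1)[I+i]+\sigma_{ij}[I+j]+m_k[I+k].\label{eq:tri}
\end{align}
\end{lemma}

\begin{proof}
We drop $R$ and $\Sigma$ from the notation, and let $l$ run over $i,j,k$. After collecting terms, the right side of \eqref{eq:star} equals
\[
\frac{\sigma_{ij}}{M-1}\bigl(m_i[I+j+k]+m_j[I+i+k]+m_k[I+i+j]\bigr).
\]
By \eqref{eq:proj} and Lemma \ref{lem:flux}, it is thus enough to show that
\[
(M-1)\,x\cdot y\ge\sum_l m_l(x\cdot\omega_l)(y\cdot\omega_l)\qquad(x,y\in C_{\{i,j,k\}}).
\]
By bilinearity we may check this on generators. For $x=\omega_i$, $y=\omega_j$ both sides equal $(M-1)c_ic_j$, since $m_kc_k^2=m_k-1$. For $x=y=\omega_i$ the right side is $m_i+c_i^2(m_j+m_k-2)\le M-2$. This proves \eqref{eq:star}.

For \eqref{eq:tri}, put $f_l:=F_{I+l}$, $p_l:=c_lV_{I+l}$ and $q_l:=c_lV^\circ_{I+l}$, so that $p_lq_l=(1-1/m_l)f_l$. The vector $\pi_{\{i,j\}}\va_{I+i+j}$ lies in $C_{\{i,j\}}$, and its inner products with $\omega_i$, $\omega_j$ are $V_{I+j}$, $V_{I+i}$. Hence $p_i\ge c_i^2p_j$, and likewise $q_i\ge c_i^2q_j$. The Gram matrix of $\omega_i,\omega_j$ has determinant $\sigma_{ij}/(m_im_j)$. Inverting it and using \eqref{eq:proj}, we find
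\begin{equation}\label{eq:pair}
\begin{aligned}
\sigma_{ij}Q_{I+i+j}&\ge m_im_j(f_i+f_j-p_iq_j-p_jq_i)\\
&=m_jf_i+m_if_j+m_im_j(p_i-p_j)(q_i-q_j).
\end{aligned}
\end{equation}
The same statements hold for every ordered pair among $i,j,k$.

Let $\kappa_l$ be the coefficient of $[I+l]$ in \eqref{eq:tri}. Then $m_l\le\kappa_l\le M-1$ and $\sum\kappa_l=2M-2$. Let $D$ be the sum of the right sides of \eqref{eq:pair} over the three pairs, minus $\sum\kappa_lf_l$. We must show that $D\ge0$.

Since $D$ is bilinear in $(p_l)$ and $(q_l)$, we may normalize so that $\max p_l=1$ and $\min q_l/c_l^2=1$. Then $p_l,q_l\in[c_l^2,1]$, and we can write
\[
p_l=1-\frac{\varepsilon_l}{m_l},\qquad q_l=1-\frac{\eta_l}{m_l},\qquad \varepsilon_l,\eta_l\in[0,1],
\]
where some $\varepsilon_l$ equals $0$ and some $\eta_l$ equals $1$. Put $u:=\sum\varepsilon_l$, $v:=\sum\eta_l$ and $t_l:=M-m_l-\kappa_l$. Direct expansion gives
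\[
f_l=1+\frac{(1-\varepsilon_l)(1-\eta_l)}{m_l-1}-\frac{\varepsilon_l\eta_l}{m_l},\qquad
D=\sum_lt_lf_l+M\sum_l\frac{\varepsilon_l\eta_l}{m_l}-uv .
\]
We have $\sum t_l=2$, $t_l\ge1-m_l$ and $M-t_l\ge2m_l$. Therefore
\[
D\ge2-\sum_l(1-\varepsilon_l)(1-\eta_l)+2\sum_l\varepsilon_l\eta_l-uv=\sum_l\varepsilon_l\eta_l-(u-1)(v-1).
\]
As $v\ge1$, this is non-negative if $u\le1$. Let $u>1$. One $\varepsilon_l$ vanishes, so each of the other two is at least $u-1$. The two corresponding $\eta_l$ have sum at least $v-1$. So again $D\ge0$.
\end{proof}

Label the ends of the arms $1,2,3$, in order of non-decreasing arm length. In type $E$, let $4$ and $5$ be the neighbours of $2$ and $3$. Define $\gamma_\Sigma:=1$ for a path, and
\[
\gamma_\Sigma:=\frac{m_1+m_2}{\sigma_{12}}\quad\text{(type $D$)},\qquad
\gamma_\Sigma:=\frac1{\sigma_{12}}\Bigl(m_1+m_2\,\frac{m_1+m_4}{\sigma_{14}}\Bigr)\quad\text{(type $E$)}.
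\]
In terms of the inverse Cartan matrix $(g_{ij})$ we have $c_i^2=g_{0i}^2/(g_{00}g_{ii})$. This gives the following values.
\[
\begin{array}{c|ccccc|c}
\Sigma&m_1&m_2&m_3&m_4&m_5&\gamma_\Sigma\\\hline
D_d\ (d\ge4)&d/2&d/2&(d-2)/(d-3)&&&d/(d-1)\\
E_6&4&2&2&5&5&5/4\\
E_7&7&3&2&9&4&17/15\\
E_8&16&6&5/2&21&5&19/18
\end{array}
\]

\begin{proposition}\label{prop:chain}
Let $d=\#\Sigma$. There is a chain
\[
[\Sigma]=\lambda_d\to\lambda_{d-1}\to\dots\to\lambda_0=\gamma_\Sigma[\emptyset]
\]
with $\lambda_{d-1}=[\Sigma-0]$.
\end{proposition}

\begin{proof}
For a path, apply \eqref{eq:drop} repeatedly. Otherwise put $I=\emptyset$ in type $D$ and $I=\{4,5\}$ in type $E$, and descend to $[I+1+2+3]$ by \eqref{eq:drop}. Apply \eqref{eq:star} with $(i,j,k)=(1,2,3)$, noting that $m_3\le m_1,m_2$. In the next step use \eqref{eq:tri} together with $[I+1+3]\to[I+1]$ and $[I+2+3]\to[I+2]$. We arrive at
\[
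\frac{m_2}{\sigma_{12}}[I+1]+\lambda',
\]
where $\lambda'$ is supported on $I+2$ and $I+3$ and has mass $m_1/\sigma_{12}$. In type $D$, one more use of \eqref{eq:drop} ends the proof.

In type $E$, apply \eqref{eq:star} to $[\{1,4,5\}]$ with $(i,j,k)=(1,4,5)$, and \eqref{eq:drop} to $\lambda'$. With $M=m_1+m_4+m_5$, the result is
\[
\frac{m_2}{\sigma_{12}\sigma_{14}}\Bigl(\frac{m_5}{M-1}\Theta_\emptyset(1,4,5)+(m_4-m_5)[\{1,5\}]\Bigr)
+\frac{m_2(m_1-m_5)+m_1\sigma_{14}}{\sigma_{12}\sigma_{14}}[\{4,5\}].
\]
By the table, all displayed coefficients are non-negative. The right side of \eqref{eq:tri} has mass $2M-2$. So \eqref{eq:tri} and \eqref{eq:drop} lead to a combination of singletons of mass
\[
\frac{m_2\bigl(2m_5+(m_4-m_5)+(m_1-m_5)\bigr)+m_1\sigma_{14}}{\sigma_{12}\sigma_{14}}=\gamma_\Sigma.
\]
A last use of \eqref{eq:drop} gives $\gamma_\Sigma[\emptyset]$.
\end{proof}

\section{The case $G=W_1^+\times\dots\times W_r^+$}

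\begin{proof}[Proof of Theorem \ref{thm:1}]
By approximation we may assume that $K\in\check\K^n$. Let $\Sigma_1,\dots,\Sigma_p$ be the components of $S$. Let $d_s$, $\Delta_s$, $\gamma_s$ be their ranks, determinants and constants, and let $(\lambda^s_k)$ be their chains from Proposition \ref{prop:chain}. For $0\le k_s\le d_s$ put
\[
\Phi(k_1,\dots,k_p):=\sum_{I_1,\dots,I_p}\lambda^1_{k_1}(I_1)\cdots\lambda^p_{k_p}(I_p)\,F_{I_1\cup\dots\cup I_p}.
\]
Insert \eqref{eq:sum}, and apply $\lambda^s_{k_s}\to\lambda^s_{k_s-1}$ to the terms $Q^{\Sigma_s}$. This gives
\[
\Phi(k_1,\dots,k_p)\ge\sum_{s:\,k_s>0}\Phi(k_1,\dots,k_s-1,\dots,k_p).
\]
Counting lattice paths, we obtain
\[
F_S=\Phi(d_1,\dots,d_p)\ge\frac{n!}{d_1!\cdots d_p!}\,\gamma_1\cdots\gamma_p .
\]
By \eqref{eq:top}, this means
\begin{equation}\label{eq:main}
n!\,|K|\,|K^\circ|\ge\prod_{s=1}^p\frac{(\Delta_s\,\#W(\Sigma_s))^2\,\gamma_s}{d_s!}.
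\end{equation}

It remains to show that the right side is at least $n!\,|P_W|\,|P_W^\circ|$. The latter quantity is multiplicative under Cartesian products. So we may assume that $W$ is irreducible, and we must prove for $P=P_W$ that
\begin{equation}\label{eq:upper}
\int_Ce^{-\mu_P}\int_Ce^{-h_P}\le\gamma_S .
\end{equation}
If $S$ is a path, label its ends $1$ and $3$ (they coincide in rank one). In all cases we may take $P=\conv(W\omega_3)$. Then $h_P(y)=y\cdot\omega_3$ on $C$, and hence
\[
\mu_P(x)\ge\ell_i(x):=\frac{x\cdot\omega_i}{\omega_3\cdot\omega_i}.
\]
Substitute $x=\sum_jt_j(\omega_j\cdot\omega_3)\omega_j$. The Jacobian is the reciprocal of $\int_Ce^{-h_P}$, so the left side of \eqref{eq:upper} equals $\int_{\R_+^S}e^{-\mu_P}dt$. Let $i$ be $1$ or $2$. By \eqref{eq:markov}, the coefficient of $t_j$ in $\ell_i$ is $1$ if $j$ lies on the path from $i$ to $3$, and is $c_j^2$ otherwise. If $S$ is a path, the bound $\mu_P\ge\ell_1=\sum t_j$ proves \eqref{eq:upper}.

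If $S$ is branched, use $\mu_P\ge\max(\ell_1,\ell_2)$. Integrate out the variables on the path from $0$ to $3$, and put $t_j=m_j\xi_j$ for the others. We obtain the upper bound $Z_{\{1,2\}}$ in type $D$ and $Z_{\{1,2,4\}}$ in type $E$, where
\[
Z_I:=\int_{\R_+^I}\exp\Bigl(-\sum_{j\in I}(m_j-1)\xi_j-\max(\xi_1,\xi_2+\xi_4)\Bigr)\prod_{j\in I}m_j\,d\xi_j
\]
and absent variables are set to zero. Clearly $Z_I=1$ if $I\subset\{1\}$ or $I\subset\{2,4\}$. For $j\in\{2,4\}$, the operator $\partial_1+\partial_j$ multiplies the integrand by $-\sigma_{1j}$. Integrating this identity, we get
\[
\sigma_{1j}Z_{I+1+j}=m_1Z_{I+j}+m_jZ_{I+1}\qquad(1,j\notin I).
\]
Hence the upper bound equals $\gamma_S$ in both types, and \eqref{eq:upper} follows.
\end{proof}

In particular, $\mathcal P(P_W)=(\Delta\,\#W/n!)^2\gamma_S$ for irreducible $W$. For $E_6$, $E_7$, $E_8$ the first factor is $729/100$, $256/35$, $54/7$. This gives the values stated in the introduction.

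\section{The case of equality}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The listed bodies give equality, by Section 3. Conversely, let $K\in\K^n(W^+)$ give equality.

For smooth bodies and $J\ne S$, Proposition \ref{prop:sve} (ii) shows that
\[
V_J=\int_{C_J}e^{-\mu_K},\qquad V_J^\circ=\int_{C_J}e^{-h_{K\cap H_J}}.
\]
We use these formulas, \eqref{eq:top} and Lemma \ref{lem:flux} to define $V_J$, $V_J^\circ$, $\va_J$, $\vb_J$ for our $K$. They depend continuously on $K$, so the inequalities among them from Section 2 remain valid. In particular $F_J\ge F_{J-i}$ for all $i\in J$, and $\gamma_S=F_S\ge F_{S-0}\ge\gamma_S$. Let $A$ and $B$ be the supports of $\va_S$ and $\vb_S$ in the basis $(\omega_j)$.

\begin{claim}
Suppose that $F_S=F_{S-i}$. Then $K$ is $W$-invariant, and no component of $S-i$ meets both $A$ and $B$. Moreover, $K$ and $K^\circ$ are closed convex hulls of $W$-orbits of points of $C_B$ and $C_A$, respectively.
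\end{claim}

Put $\rho:=h_K(\omega_i)$. Since $n\ge3$, \eqref{eq:contr} gives $\rho\omega_i\in K$. For every $w\in W$, the set $wK\cap C$ contains the pyramid with apex $\rho\omega_i$ and base $K\cap C_{S-i}$. Hence $V_S\ge\rho V_{S-i}$. Also $\rho V_S^\circ\ge\vb_S\cdot\omega_i=V^\circ_{S-i}$, by \eqref{eq:test} and continuity. Both must be equalities. So $wK\cap C$ is that pyramid for every $w$, and $K$ is $W$-invariant.

It follows that $\va_S=\int_Ce^{-\mu_K}\nabla\mu_K$ and $\vb_S=\int_Ce^{-h_K}\nabla h_K$, as one sees by pairing with each $\omega_j$. On $C$ both gradients take values in $C$, and therefore almost everywhere in $C_A$ and $C_B$, respectively. This gives the last assertion of the claim. Finally,
\[
F_S\ge\va_S\cdot\vb_S\ge(\va_S\cdot\omega_i)(\vb_S\cdot\omega_i)=F_{S-i},
\]
and the equality case of \eqref{eq:markov} completes the proof of the claim.

If $F_S=F_{S-i}$ for an end $i$ of the diagram, then $S-i$ is connected. So $A$ or $B$ equals $\{i\}$, and $K^\circ$ or $K$ is a dilate of $\conv(W\omega_i)$. This settles the case of a path, where we may take $0$ to be an end.

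Let $S$ be branched, and apply the claim with $i=0$. One of $A$, $B$ meets at most one arm. Exchanging $K$ and $K^\circ$ if necessary, we may assume that $B$ is contained in the union of $\{0\}$ and the arm with end $l$. Let $J$ be the union of the other two arms. By the claim and \eqref{eq:markov}, there is $\rho>0$ with $h_K(y)=\rho\,y\cdot\omega_0$ on $C_J$. So $V_I^\circ=\prod_{k\in I}(\rho c_k)^{-1}$ for $I\subset J$. Thus $q_i=q_j$ in \eqref{eq:pair}, and
\begin{equation}\label{eq:rec}
\sigma_{ij}F_{I+i+j}\ge m_jF_{I+i}+m_iF_{I+j}
\end{equation}
whenever $i,j\in J$ lie on different arms and $I\subset J\setminus\{i,j\}$.

Take for $i,j$ the two ends other than $l$. Then $F_S\ge1+1/\sigma_{ij}$. By the table, this exceeds $\gamma_S$ whenever $l$ is not extremal, except for $E_7$ with $l=2$. In that case \eqref{eq:rec} gives $F_{\{1,5\}}\ge11/10$, and then $F_{\{1,3,5\}}\ge23/20>17/15$. Hence $l$ is extremal, and by symmetry of the diagram we may assume that $l=3$. Now \eqref{eq:rec} gives $F_J\ge\gamma_S$. So $F_S=F_{S-3}$, and we conclude as above.
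\end{proof}

\section{The case $G=\Gamma_n$}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Apply Section 2.2 with $r=1$ and $W$ of type $A_1^n$, so that $\omega_i=\ve_i$ is the standard basis. Proposition \ref{prop:sve} (i) with $T=J$ gives $F_J\ge\sum_{i\in J}F_{J-i}$, and hence $F_J\ge(\#J)!$, for $J\ne S$. With $J=S$ and $T=S-n$ it gives $F_S\ge(n-1)(n-1)!$. By \eqref{eq:top} and approximation, this is the first inequality.

We turn to the second. After a diagonal linear map, any $K\in\K^n(\Gamma_n)$ lies between the standard cross-polytope and the standard cube, by \eqref{eq:contr}. So there is a minimizer $K$, and $K^\circ$ is also one. Suppose that $|K|\,|K^\circ|<4^n/n!$. We shall reach a contradiction for large $n$. All implied constants below are absolute.

For $z\in\R^n$ put $z^*:=(|z_1|,\dots,|z_n|)$. Call $z$ \emph{full} if no coordinate of $z$ vanishes. Put $\theta:=n/(n-2)$. Given $z\in K$ and $w\in K^\circ$, an element of $\Gamma_n$ makes all terms $z_iw_i$ non-negative, except possibly one of least modulus. Hence
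\begin{equation}\label{eq:theta}
z^*\cdot w^*\le\theta\qquad(z\in K,\ w\in K^\circ).
\end{equation}
Let $\hat K$ be the convex hull of the images of $K$ under all sign changes, and define $\widehat{K^\circ}$ likewise. By \eqref{eq:theta}, $\hat K\subset\theta K$, and $z\cdot w\le\theta$ on $\hat K\times\widehat{K^\circ}$. Note that $\theta^n\le27$.

Let $x\in\partial K$ and $y\in\partial K^\circ$ be random points distributed according to the normalized cone measures. Put
\[
Y:=\nabla\mu_K(x)\in\partial K^\circ,\quad X:=\nabla h_K(y)\in\partial K,\quad \bar X:=\E X^*,\quad \bar Y:=\E Y^*.
\]
Let $\Pi_i$ be the orthogonal projection onto $\ve_i^\perp$. By Cauchy's projection formula,
\[
\bar Y_i=\frac{2|\Pi_iK|}{n|K|},\qquad \bar X_i=\frac{2|\Pi_iK^\circ|}{n|K^\circ|}.
\]

\medskip\noindent\emph{Step 1: $\bar X\cdot\bar Y>1$, and each of $X$, $Y$ is full with probability greater than $1/2$.}

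Define $\bm s\in\R^n$ by $\bm s_i:=2|K\cap\ve_i^\perp|/(n|K|)\le\bar Y_i$. The section $K\cap\ve_i^\perp$ is unconditional, and its polar in $\ve_i^\perp$ is $\Pi_iK^\circ$. Saint-Raymond's inequality \cite{SR} gives $|K\cap\ve_i^\perp|\,|\Pi_iK^\circ|\ge4^{n-1}/(n-1)!$. Thus $\bm s_i\bar X_i>1/n$, and $\bar Y\cdot\bar X\ge\bm s\cdot\bar X>1$.

The orthants form two $\Gamma_n$-orbits. They cut $K$ into pieces of volume $(1\pm\iota)2^{-n}|K|$, for some $\iota\ge0$. Let $z\in K$ lie in a closed orthant $O$. The pyramids with apex $z$ over the coordinate faces of $K\cap O$ have disjoint interiors, so $\bm s\cdot z^*\le2^n|K\cap O|/|K|$. If $z$ is not full, it lies in orthants of both kinds. Consequently
\[
1<\bm s\cdot\bar X\le1+\iota\bigl(2\,\mathbb P(X\text{ is full})-1\bigr).
\]
This proves the assertion for $X$. For $Y$, exchange $K$ and $K^\circ$.

\medskip\noindent\emph{Step 2: $x$ and $X$ can be coupled so that $\E[X\mid x]=x$.}

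We use the first variation of the volume product (compare \cite{HHL}). Let $\psi=h_N$ for a $\Gamma_n$-invariant compact convex set $N$. For $t\ge0$, the body $K_t$ with gauge $\mu_K+t\psi$ has polar $K^\circ+tN$. Hence
\[
|K_t|=|K|\bigl(1-nt\,\E\psi(x)+o(t)\bigr),\qquad |K_t^\circ|=|K^\circ|\bigl(1+nt\,\E\psi(X)+o(t)\bigr).
\]
Minimality gives $\E\psi(x)\le\E\psi(X)$. By averaging over $\Gamma_n$, this holds for every sublinear $\psi$.

Consider a finite maximum of affine functions $b_l+v_l\cdot z$. After adding a constant, all $b_l$ are non-negative. The function then agrees on $\partial K$ with the sublinear function $\max_l(b_l\mu_K(z)+v_l\cdot z)$. It follows that $\E\psi(x)\le\E\psi(X)$ for all convex $\psi$ on $\R^n$. By Strassen's theorem \cite{St}, this is equivalent to the existence of the required coupling.

We work with this coupling, and put $z:=\E[X^*\mid x]$. Then $z\in\hat K$, and $z\ge x^*$ coordinatewise. Let $\Omega$ be the event that $Y$ is full. It depends only on $x$.

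\medskip\noindent\emph{Step 3: $\E[\bar Y\cdot(z-x^*)\mid\Omega]=O(n^{-1/3})$.}

Let $\varrho\in[0,1]$ be an independent variable with density $n\varrho^{n-1}$, so that $\varrho x$ is uniform in $K$. Let $2\ell_j(\xi)$ be the length of the chord of $\hat K$ through $\xi$ in the direction $\ve_j$. Since $\hat K$ is unconditional, $\varrho z_j\le\ell_j(\varrho x)$. Therefore
\[
\frac n{n+2}\,\E z_j^2\le\frac1{|K|}\int_{\hat K}\ell_j^2=\frac3{|K|}\int_{\hat K}\xi_j^2\,d\xi\le\frac{3|\hat K|^3}{2|K|\,|\hat K\cap\ve_j^\perp|^2}\le\frac{6\,\theta^{3n}}{n^2\bar Y_j^2}.
\]
Here we used $\Pi_jK\subset\hat K\cap\ve_j^\perp$, and Hensley's inequality \cite{He}: $f(0)^2\int t^2f(t)\,dt\le1/2$ for an even log-concave probability density $f$ on $\R$. Summing over $j$, we get
\begin{equation}\label{eq:l2}
\E\sum_j\bar Y_j^2z_j^2=O(1/n).
\end{equation}

We have $X\cdot Y\le1$ and $\E[X\cdot Y\mid x]=x\cdot Y=1$. So $X\cdot Y=1$ almost surely. Changing two signs of $X$ now shows that
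\begin{equation}\label{eq:two}
X_jY_j+X_lY_l\ge0\qquad(j\ne l).
\end{equation}
In particular, at most one of the products $X_jY_j$ is negative.

Put $k:=\lceil n^{1/3}\rceil$. On $\Omega$, let $\mathcal L=\mathcal L(x)$ consist of $k$ indices with the smallest ratios $|Y_l|/\bar Y_l$. Suppose that $j\notin\mathcal L$ and $X_jY_j<0$. Then \eqref{eq:two} gives $\bar Y_l|X_l|\ge\bar Y_j|X_j|$ for all $l\in\mathcal L$. Since $\bar Y\cdot X^*\le\theta$ by \eqref{eq:theta}, it follows that $\bar Y_j|X_j|\le\theta/k$. Moreover,
\[
z_j-|x_j|\le z_j-\operatorname{sgn}(Y_j)\,x_j=2\,\E\bigl[|X_j|\,1_{\{X_jY_j<0\}}\mid x\bigr].
\]
We use this for $j\notin\mathcal L$, and the Cauchy--Schwarz inequality for $j\in\mathcal L$. On $\Omega$ we obtain
\[
\bar Y\cdot(z-x^*)\le\frac{2\theta}k+\Bigl(k\sum_j\bar Y_j^2z_j^2\Bigr)^{1/2}.
\]
Step 3 follows from \eqref{eq:l2} and $\mathbb P(\Omega)>1/2$.

\medskip\noindent\emph{Step 4: the contradiction.}

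Carry out the same construction for $K^\circ$, independently. It gives a point $y'$ with the law of $y$, a vector $Y'$ with the law of $Y$, a radial variable $\varrho'$ and an event $\Omega'$. Put
\[
u:=\E[X^*\mid\Omega],\quad u':=\E[Y'^*\mid\Omega'],\quad v:=\E[x^*\mid\Omega],\quad v':=\E[y'^*\mid\Omega'].
\]
Coordinatewise, $0\le v\le u\le2\bar X$ and $0\le v'\le u'\le2\bar Y$. The variable $\theta-X^*\cdot Y'^*$ is non-negative, and its mean is less than $\theta-1$ by Step 1. Conditioning on $\Omega\cap\Omega'$, we get $\theta-u\cdot u'\le4(\theta-1)=O(1/n)$. By Step 3 and its dual,
\[
u\cdot u'-v\cdot v'\le2\bar Y\cdot(u-v)+2\bar X\cdot(u'-v')=O(n^{-1/3}).
\]

Let $\xi$ be $\varrho x^*$ conditioned on $\Omega$, and let $\eta$ be $\varrho'y'^*$ conditioned on $\Omega'$. They take values in $\hat K$ and $\widehat{K^\circ}$, with densities at most $2^{n+1}/|K|$ and $2^{n+1}/|K^\circ|$. Their means are $p=\frac n{n+1}v$ and $q=\frac n{n+1}v'$. So $p\cdot q\ge\theta-\delta$ for a positive $\delta=O(n^{-1/3})$. Define
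\[
A:=\{a\in\hat K;\ a\cdot q\ge\theta-2\delta\},\qquad B:=\{b\in\widehat{K^\circ};\ g\cdot b\ge\theta-4\delta\},
\]
where $g$ is the centroid of the convex set $A$. Markov's inequality gives $\mathbb P(\xi\in A)\ge1/2$. Since $g\cdot q\ge\theta-2\delta$, it also gives $\mathbb P(\eta\in B)\ge1/2$. With the first part of the theorem, this yields
\[
|A|\,|B|\ge4^{-n-2}|K|\,|K^\circ|\ge\frac1{32\,n!}.
\]
On the other hand, for $a\in A$ and $b\in B$,
\[
(a-g)\cdot(b-q)=a\cdot b-a\cdot q-g\cdot b+g\cdot q\le6\delta .
\]
So $B-q\subset6\delta(A-g)^\circ$. The Blaschke--Santal\'o inequality \cite[Section 10.5]{Sc} bounds $|A|\,|(A-g)^\circ|$ by the squared volume of the Euclidean unit ball, which is at most $(2\pi)^n/n!$. Thus $(12\pi\delta)^n\ge1/32$. This is false for large $n$, because $\delta=O(n^{-1/3})$.
\end{proof}

\end{document}
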